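# The Critical Sampling Period for Feedback Stabilization of Uncertain Nonlinear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper determines how slowly a scalar nonlinear plant may be sampled when its drift is known only to grow with slope at most $L$. For sampling period $h$, earlier work placed the critical value of $Lh$ between $\ln 4\approx1.386$ and $4.757$. We prove that sampled-data feedback can make the plant ultimately bounded, uniformly over the uncertainty, if and only if $Lh<2$. The main tool is Jensen's inequality for travel times, by which recorded crossings certify control values that have not been tried. If only boundedness is required, the limit is strictly larger: a learning controller based on an extended state observer (ESO) succeeds for $Lh\le2.8$, and every controller fails for $Lh\ge10/3$. The exact limit for this weaker requirement is not determined.

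## I. Introduction

Feedback is used to overcome uncertainty, and a basic question is how much uncertainty it can overcome [1], [2]. For scalar discrete-time plants with an unknown Lipschitz nonlinearity, Xie and Guo [3] found the critical constant $3/2+\sqrt2$. Work on such limits continues; see, e.g., [4], [5].

For continuous-time plants under sampled-data control, the corresponding constant has remained unknown. Xue and Guo [6] studied $\dot x=f(x)+u$ with $|f(x)|\le L|x|+c$ and a zero-order hold of period $h$. They gave a stabilizing law for $Lh<\ln4$ and showed that no law can prevent divergence for $Lh>7.53$. Ren, Cheng, and Guo [7] lowered the second number to $4.757$. To our knowledge, these are the best available bounds.

A separate line of work is active disturbance rejection control [8], in which an extended state observer (ESO) estimates the total uncertainty acting on the plant. Ran, Li, and Xie [9] combined a saturated ESO with simulation of experience [10], a relative of concurrent learning [11]. Their controller is evaluated in situations that the plant need not visit, so no probing signal is required. Their analysis assumes a sufficiently fast observer and does not address the limit set by sampling.

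Our learning controller for the problem of Xue and Guo takes its form from this combination. A slowly sampled ESO cannot track the uncertainty. It does, however, bound the mean of $f$ over the interval just crossed. Since $f$ is time invariant, the bound remains valid and can be used to simulate a later crossing under a different control. We make two contributions.

1. The critical value for uniform stabilization is exactly $Lh=2$, among all causal sampled-data laws (Theorem 1).
2. The critical value for boundedness alone lies in $[2.8,\,10/3]$ (Theorems 2 and 3). This improves both earlier bounds and shows that the two requirements have different limits.

Section II states the problem. Section III contains the designs and proofs, Section IV gives two examples, and Section V concludes.

*Notations:* The mean of $f$ over an interval $J$ is $\bar f_J$, and $x_k=x(kh)$. The letter $C$ denotes positive constants that may change from line to line.

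## II. Problem Formulation

Consider the scalar plant
$$\dot x=f(x)+u+\omega, \tag{1}$$
controlled by a *sampled-data law*
$$u(t)=u_k=U_k(x_0,\dots,x_k),\qquad kh\le t<(k+1)h, \tag{2}$$
where the $U_k$ are arbitrary measurable maps. The designer knows $h$ and the constants in the following assumptions, but not $f$ or $\omega$.

*Assumption A1:* The drift belongs to the class $\mathcal F$ of locally Lipschitz functions with $|f(x)|\le L|x|+c$ for all $x$, where $L,c>0$.

*Assumption A2:* The disturbance is measurable and $|\omega(t)|\le d$, where $d\ge0$.

The problem of [6], [7] is the case $d=0$. We distinguish two objectives.

- The plant is *uniformly stabilizable* if there are a law and a number $B$ with the following property. For every $R$ there is a $T$ such that $|x(t)|\le B$ for all $t\ge T$, all $|x_0|\le R$, and all admissible $f$ and $\omega$.
- The plant is *boundedly stabilizable* if some law gives $\sup_t|x(t)|<\infty$ for all $x_0$ and all admissible $f$ and $\omega$.

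Rescaling time multiplies $f,u,\omega,L,c,d$ by $h$. From now on we therefore take the period to be one and denote the slope by $\lambda=Lh$. For $d=0$, let $\lambda_U$ and $\lambda_B$ be the suprema of the slopes for which the two objectives can be met. Rescaling $x$ shows that neither depends on $c$.

*Remark 1:* The number $\ln4$ is the limit of a worst-case contraction estimate over one period, which serves for either objective. The impossibility theorems of [6], [7] produce divergence, and so exclude both. The earlier arguments thus give $\ln4\le\lambda_U\le\lambda_B\le4.757$. ∎

## III. ESO-Based Learning and the Limits of Sampled-Data Feedback

### A. Control Design

The deadbeat sampled ESO estimates the total uncertainty by $x_{k+1}-x_k-u_k$. If the state moves to the right by $\ell$ under the control $-w$, this estimate is $w+\ell$.

Call $(J,w)$, with $J=[b,b+\ell]$ and $\ell>0$, a *record* if the solution of $\dot x=f(x)-w$ crosses $J$ from left to right within time one. A solution can neither reach nor leave an equilibrium, so this means
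$$f>w\ \text{ on }J,\qquad \int_J\frac{dx}{f(x)-w}\le1. \tag{3}$$
A record remains a record when its interval is shortened.

*Lemma 1:* If $(J,w)$ is a record, then $\bar f_J\ge w+\ell$. If the solution of $\dot x=f(x)-W$ crosses $J$ from right to left in time $\tau$, then
$$W>\bar f_J,\qquad \tau\ge\frac{\ell}{W-\bar f_J}. \tag{4}$$
In particular, $\tau\le1$ implies $W-w\ge2\ell$.

*Proof:* Apply Jensen's inequality for $v\mapsto1/v$ to (3) and to $\tau=\int_Jdx/(W-f)$. ∎

For $\lambda<2$ we use
$$u_k=-Kx_k,\qquad \lambda<K<2. \tag{5}$$

For $\lambda\le2.8$ and $d=0$, we design a law that runs the observer online. Enlarging $\mathcal F$, take $\lambda=2.8$. After dividing $x$ and $u$ by $\max\{|x_0|,c/\lambda\}$, we have
$$|x_0|\le1,\qquad |f(x)|\le\lambda(|x|+1). \tag{6}$$
For a record with $b\ge0$, the number $s=\lambda(b+1)-w$ is positive by (3). It bounds the speed at which the state enters $J$, and we use it to sharpen the estimate:
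$$\hat f=w+\ell\max\{1,\ 0.8+0.1\,\ell/s\}. \tag{7}$$

The controller stores a list of adjacent records $([b_{j-1},b_j],w_j)$, $1\le j\le n$, where $b_0=300$. Their lengths are $\ell_j$ and their estimates are $\hat f_j$. Initially $n=0$. For a candidate control $-W$, the simulated time to return from $b_n$ to $b_0$ is
$$S_n(W)=\sum_{j=1}^n\frac{\ell_j}{W-\hat f_j},\qquad W>\max_j\hat f_j. \tag{8}$$
For $n\ge1$ this decreases from $\infty$ to $0$. Let $W_n$ be the solution of $S_n(W_n)=0.96$.

*Learning law.* At sample $k$:

- If $x_k<0$, apply $u_k=\lambda(|x_k|+1)$ and leave the list unchanged.
- If $x_k\ge0$, delete the parts of the stored intervals to the right of $\max\{x_k,b_0\}$, and recompute (7) for a shortened interval. Apply $u_k=-w$, where
$$w=\begin{cases}0,&n=0,\\ \min\{W_n,\ \lambda(x_k+1)\},&n\ge1.\end{cases} \tag{9}$$
If then $x_{k+1}>b_n$, append $([b_n,x_{k+1}],w)$ to the list.

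Thus (9) is the strongest control that passes the simulated test, saturated at the known bound on the uncertainty.

### B. Stability Analysis

The impossibility proofs build $f$ one period at a time and settle its value at the current state only after the next control is known. This device comes from [6]. We need a version that changes $f$ on an arbitrarily short interval.

Fix a law and $x_0$, and let $\omega=0$. A *$k$-step model* is a Lipschitz function $f$ on a compact interval $I_k$ such that:

- $|f(x)|\le\lambda|x|+c$ on $I_k$;
- the closed-loop solution sweeps exactly $I_k$ during $[0,k]$;
- if $k\ge1$, then $x_k$ lies outside the interval $I_{k-1}$ swept during $[0,k-1]$.

In particular, $x_k$ is an endpoint of $I_k$. A model extends to a member of $\mathcal F$: continue it by constants and clip it at $\pm(\lambda|x|+c)$. Every extension in $\mathcal F$ produces the same $x_0,\dots,x_k$.

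*Lemma 2:* Let $f$ be a $k$-step model with right endpoint $x_k=b$, and let $|f(b)|<H<\lambda|b|+c$. For every small $\varepsilon>0$, there is a $k$-step model $\tilde f$ with the same samples and $\tilde f(b)=H$. It equals $f$ outside $(b-\varepsilon,b]$, and on that interval $\tilde f\ge f-\varepsilon$ and $|\tilde f|\le H$.

*Proof:* The case $k=0$ is trivial. Otherwise, take $\varepsilon$ so small that $[b-\varepsilon,b]$ is visited only in the last period and $|f|+\varepsilon<H<\lambda|x|+c$ there. On this interval $f+u_{k-1}>0$. The samples are unchanged if this positivity and the travel time $\int_{b-\varepsilon}^b dx/(f+u_{k-1})$ are preserved.

Let $\varphi$ be a tent function of height one supported in $[b-\varepsilon,b-\varepsilon/2]$, and put
$$\tilde f(x)=\max\{f(x),\,H-M(b-x)\}-\delta\varphi(x).$$
Fix $\delta_0\in(0,\varepsilon)$ below the minimum of $f+u_{k-1}$ on the interval. For large $M$, the travel time is too short when $\delta=0$ and too long when $\delta=\delta_0$. An intermediate $\delta$ restores it. ∎

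The first main result gives $\lambda_U=2$.

*Theorem 1:* Under Assumptions A1 and A2, the plant is uniformly stabilizable if and only if $\lambda<2$. More precisely:

1. If $\lambda<2$, the law (5) gives $|x(t)|\le C\rho^{t/2}|x_0|+C(c+d)$, where $C$ and $\rho\in(0,1)$ depend only on $\lambda$ and $K$.
2. If $\lambda\ge2$, then for every law, every $x_0$, and every $N$, some $f\in\mathcal F$ gives $|x_0|<|x_1|<\dots<|x_N|$ with $\omega=0$.
3. If $\lambda\ge2$ and $d>0$, there is a single $f\in\mathcal F$ such that, for every law and every $x_0$, some disturbance keeps $|x_k|\ge|x_0|-c$ for all $k$.

*Proof:* The equivalence follows from items 1 and 2. We prove the items in order.

*Step 1): The law (5) gives exponential decay.*

Put $\nu=c+d$ and $\rho=\max\{1-(K-\lambda)/2,\ (2+K)/4\}$. By Gronwall's inequality,
$$|x(t)|\le C(|x_k|+\nu),\qquad k\le t\le k+1. \tag{10}$$
If $x_k=b\ge2\nu/(K-\lambda)$, then $\dot x\le-(K-\lambda)b/2$ whenever $|x|\le b$, so $x_{k+1}\le\rho b$. Count zero as positive. By symmetry and (10), consecutive samples of the same sign satisfy
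$$|x_{k+1}|\le\max\{\rho|x_k|,\,R_0\},\qquad R_0=C\nu. \tag{11}$$

Next let $x_k=b\ge0$, let $x_{k+1},\dots,x_m$ be negative, and let $x_{m+1}=b'\ge0$. Put $a=|x_m|$. By (11), $a\le\max\{|x_{k+1}|,R_0\}$. If $a\le R_0$ or $b<4\nu/(2-K)$, then (10) gives $b'\le C\nu$.

Otherwise $a\le|x_{k+1}|$. The interval $J=[-a,\min\{b,b'\}]$ is then crossed leftward in period $k$ and rightward in period $m$. By the comparison principle, Lemma 1 applies with $w=-Ka-d$, $W=Kb+d$, and $\tau\le1$. It yields
$$2\big(a+\min\{b,b'\}\big)\le K(a+b)+2d.$$
Hence $\min\{b,b'\}\le Kb/2+d\le\rho b<b$, and so $b'\le\rho b$. The same argument applies with the signs reversed.

Within the subsequence of samples of either sign, each modulus is therefore at most the larger of $C\nu$ and $\rho$ times the preceding one. By (10) and (11), the first term of each subsequence has modulus at most $C(|x_0|+\nu)$.

One sign occurs at least $k/2$ times among $x_0,\dots,x_k$. Its last occurrence $x_j$ satisfies $|x_j|\le C\rho^{k/2}|x_0|+C\nu$. The samples $x_{j+1},\dots,x_k$, if any, share the other sign. Now (10) and (11) give item 1.

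*Step 2): For $\lambda\ge2$, the modulus can be made to increase at every sample.*

We construct $k$-step models such that $I_k\subset[-|x_k|,|x_k|]$, the growth bound is strict on $I_k$, and
$$D:=\int_{I_k}\frac{|f(x)|}{\lambda|x|+c-|f(x)|}\,dx<\frac c2. \tag{12}$$
Start with $I_0=\{x_0\}$ and $f(x_0)=0$. By symmetry, suppose $x_k=b\ge0$, and write $u_k=-w$.

If $w<\lambda b+c$, choose $H$ with $\max\{w,|f(b)|\}<H<\lambda b+c$ and apply Lemma 2. To the right of $b$, let $f$ fall linearly from $H$ to $\max\{w,0\}$ over a length $\varepsilon$ and then stay constant. The state moves to the right, so $x_{k+1}>b$. If $w\ge0$, it stays below $b+\varepsilon$. If $w<0$, then $f$ vanishes beyond $b+\varepsilon$. In both cases $D$ increases only on $[b-\varepsilon,b+\varepsilon]$, where $|f|\le H$. All the conditions persist for small $\varepsilon$.

If $w\ge\lambda b+c$, continue $f$ to the left of $I_k$, linearly to zero over a length $\varepsilon$ and then by zero. We have $w\ge\lambda|x|+c$ on $I_k$, and $|f|<w$ on the continuation. The state moves to the left, and its travel time is one. For small $\varepsilon$, (12) gives
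$$w=\int_{x_{k+1}}^b\frac{w\,dx}{w-f}=b-x_{k+1}+\int_{x_{k+1}}^b\frac{f\,dx}{w-f}<b-x_{k+1}+\frac c2. \tag{13}$$
Since $w\ge2b+c$, we obtain $x_{k+1}<-b-c/2$. Again the conditions persist for small $\varepsilon$.

Extending the $N$-step model to $\mathbb R$ proves item 2.

*Step 3): With a disturbance, one drift defeats every law.*

Put $\Delta=\min\{c/2,\,d/(2\lambda)\}$, $z_j=j\Delta$, and $H_j=\lambda z_j+c$ for $j\ge1$. Let $f$ be odd and, on $x\ge0$, a sum of disjoint tents of heights $H_j$ centered at $z_j$. Take them so narrow that $f\in\mathcal F$ and $\int_0^\infty f<cd/4$.

Suppose $z_j\le x_k<z_{j+1}$ and $u_k=-w$. If $w\le H_j$, take $\omega=0$. Then $f(z_j)-w\ge0$, so $x_{k+1}\ge z_j$.

If $w>H_j$, take $\omega=-d$. Then $w+d-f\ge d/2$ on $(-\infty,x_k]$. The identity in (13), with $w+d$ in place of $w$, gives
$$x_{k+1}\le x_k-w-d+c/2\le-z_j.$$
By symmetry, $|x_k|\ge z_j$ can be maintained forever once it holds. This proves item 3, which is trivial when $|x_0|<z_1$. ∎

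*Remark 2:* In item 2 the drift depends on $N$, so the uniformity of the settling time matters. Item 3 removes this qualification under an arbitrarily small disturbance. For $\lambda\ge2$, no ultimate bound independent of $x_0$ can then be guaranteed, even if $f$ is known. ∎

### C. Boundedness Analysis

In this subsection $d=0$. Two estimates prepare the analysis of the learning law.

*Lemma 3:* Let $\lambda=2.8$ and assume (6). Every record with $b\ge0$ satisfies $\ell/s<5.52$ and $\bar f_J\ge\hat f$.

*Proof:* Put $m=\ell/s$ and $v(\xi)=(f(b+s\xi)-w)/s$ for $0\le\xi\le m$. Then
$$0<v\le1+\lambda\xi,\qquad \int_0^m\frac{d\xi}{v}\le1,\qquad \bar f_J-w=\frac{\ell}{m^2}\int_0^mv\,d\xi.$$
The first two relations give $m\le(e^\lambda-1)/\lambda<5.52$. For $m\le2$, the remaining claim is Lemma 1.

For $m>2$, set $z=1.3m\in[2.6,7.2]$ and integrate the identity
$$v=2z-\frac{z^2}{v}+\frac{(z-v)^2}{v}.$$
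The last term is nonnegative and decreases in $v$ on $(0,z]$. Using $v\le1+\lambda\xi$ on $[0,(z-1)/\lambda]\subset[0,m]$, we get
$$\int_0^mv\,d\xi\ge2zm-z^2+\frac{z^2}{\lambda}\chi(z),\qquad \chi(z)=\ln z-\frac32+\frac2z-\frac1{2z^2}.$$
It therefore suffices to show that
$$G(z):=0.11+\frac{1.69}{2.8}\chi(z)-\frac z{13}\ge0\quad\text{on }[2.6,7.2].$$
The derivative $\chi'=(z-1)^2/z^3$ increases up to $z=3$ and then decreases, and $G'(2.6)>0$. Hence $G$ attains its minimum at an endpoint. Finally, $G(2.6)>0.0009$ and $G(7.2)>0.004$. ∎

*Lemma 4:* Let $2\le m\le5.52$ and $\kappa\in\mathbb R$. If
$$P=\kappa-0.8-0.1m,\qquad Q=\kappa-1+\kappa(2.81-\kappa)m$$
are positive, then $1/P+1/Q>0.96$.

*Proof:* For $\theta>0$, the Cauchy–Schwarz inequality gives $1/P+1/Q\ge(1+\theta)^2/(P+\theta^2Q)$. Maximizing a quadratic in $\kappa$ yields
$$P+\theta^2Q\le N_\theta(m):=\frac{(1+\theta^2+2.81\,\theta^2m)^2}{4\theta^2m}-0.8-\theta^2-0.1m.$$
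The function $N_\theta$ is convex, so the following endpoint checks suffice.

| Range of $m$ | $\theta$ | Upper bounds for $N_\theta$ at the endpoints | Lower bound for $(1+\theta)^2/0.96$ |
|---|---|---|---|
| $[2,\,2.6]$ | $1/2$ | $2.275,\ 2.331$ | $2.343$ |
| $[2.6,\,3.7]$ | $2/5$ | $2.040,\ 2.037$ | $2.041$ |
| $[3.7,\,5.52]$ | $1/3$ | $1.843,\ 1.812$ | $1.851$ |

∎

*Theorem 2:* Let $\lambda\le2.8$ and $d=0$. For every $f\in\mathcal F$ and every $x_0$, the learning law gives $\sup_t|x(t)|\le C(|x_0|+c)$, where $C$ is an absolute constant.

*Proof:* We work with $\lambda=2.8$ in the scaling (6). The state is monotone between samples, so it suffices to bound the samples.

*Step 1): On arrival of each sample, the list consists of records and*
$$-0.12(b_n+2)\le x_k\le b_n. \tag{14}$$

This holds for $k=0$. Assume it holds at sample $k$.

Suppose first that $x_k\ge0$. After the deletion, $b_n=\max\{x_k,b_0\}$. Any appended pair is a record, and appending preserves the upper bound in (14). It remains to check the lower bound.

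If $n=0$, then $u_k=0$ and $x_{k+1}\ge1-e^\lambda>-16$, which is enough. If $n\ge1$, the state can become negative only after crossing all stored intervals leftward. By Lemmas 1 and 3, this requires $w>\max_j\hat f_j$ and takes time at least $S_n(w)\ge0.96$. While the state is negative, $\frac{d}{dt}|x|\le\lambda(|x|+b_n+2)$. Hence
$$x_{k+1}\ge-(e^{0.04\lambda}-1)(b_n+2)\ge-0.12(b_n+2).$$

Now suppose that $x_k=-a<0$. Since $f(x_k)+u_k\ge0$, the state does not decrease, and the lower bound persists. Its speed is at most $\lambda(|x|+a+2)$. If $x_{k+1}>0$, adding the travel times on the two sides of zero gives
$$\ln\frac{2a+2}{a+2}+\ln\frac{x_{k+1}+a+2}{a+2}\le\lambda.$$
Using $(a+2)^2\le(a+1)(a+4)$, (14), and $b_n\ge300$, we obtain
$$x_{k+1}\le\tfrac12e^\lambda(a+4)-a-2\le7.23a+31\le0.87b_n+33\le b_n.$$

*Step 2): The endpoint $b_n$ of every list is bounded by an absolute constant.*

Fix a list that occurs, and put $y_j=b_j-b_0$. Let $S_j$ and $W_j$ be computed from its first $j$ records. We have $w_1=0$. By (3), a saturated control never creates a record. Moreover, shortening a record deletes all later ones. Therefore
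$$w_{j+1}=W_j<\lambda(b_j+1),\qquad 1\le j<n.$$
Since $S_j(W_j)<1$, we have $W_j\ge\hat f_j+\ell_j\ge w_j+2\ell_j$. It follows that
$$w_j\ge2y_{j-1},\qquad \sum_{i\le j}\ell_i\hat f_i\ge\sum_{i\le j}\ell_i(2y_{i-1}+\ell_i)=y_j^2. \tag{15}$$

Define the gains $\gamma_j=w_{j+1}/y_j$ for $1\le j<n$, and put $Y=2\times10^5$. If $y_j\ge Y$, then $\lambda(b_j+1)\le2.805y_j$, so $2\le\gamma_j<2.805$. We claim that
$$\gamma_j>\gamma_{j-1}+0.005\,\ell_j/y_j\qquad\text{if }j<n\text{ and }y_{j-1}\ge Y. \tag{16}$$

Write $y=y_{j-1}$, $\kappa=\gamma_{j-1}+0.005$, $s=\lambda(b_{j-1}+1)-w_j$, and $m=\max\{2,\ell_j/s\}$. Then $m<5.52$ and
$$\ell_j\le m(2.81-\kappa)y,\qquad \hat f_j=w_j+(0.8+0.1m)\ell_j.$$
Let $W=w_j+\kappa\ell_j$. The claim (16) is equivalent to $W_j>W$. Suppose instead that $W_j\le W$. All denominators in $S_j(W)$ are then positive. Jensen's inequality for the first $j-1$ terms, together with (15), gives
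$$0.96\ge S_j(W)\ge\frac{\ell_j}{W-\hat f_j}+\frac{y}{W-y}\ge\frac1P+\frac1Q,$$
where $P,Q>0$ are as in Lemma 4. This contradicts that lemma and proves (16).

Summing (16) shows that $\sum\ell_j/y_j\le161$ over the indices concerned. For these indices $\ell_j\le5.52\cdot0.805\,y_{j-1}$, so $y_j\le6y_{j-1}$. Thus
$$\sum\ln(y_j/y_{j-1})\le\sum\ell_j/y_{j-1}\le966.$$
Finally, $w_j\ge0$ and Lemma 3 give $b_j+1\le17(b_{j-1}+1)$ for every $j$. This controls the record that first passes $y=Y$ and the last record. Hence $b_n\le C$, and (14) completes the proof. ∎

*Theorem 3:* Let $\lambda\ge10/3$, $d=0$, and $x_0=0$. For every sampled-data law there is an $f\in\mathcal F$ such that $|x_k|\ge\frac c2(1.01)^{k/2}$ for all $k\ge1$.

*Proof:* It suffices to take $\lambda=10/3$. We construct a sequence of $k$-step models.

On each side of the origin, use the coordinate $r=|x|$ and the outward drift $F(r)=\operatorname{sgn}(x)f(x)$. The *reach* of a side is the length of its intersection with $I_k$. Each side carries a *mark* $p$, between zero and its reach, and a piecewise continuous *template* $F^\circ$. The template satisfies $0\le F^\circ\le2.1p$ and vanishes for $r>p$.

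We will have $F=F^\circ$ except on short intervals, called *layers*. The layer made after sample $k\ge1$ is shorter than $2^{-k}10^{-4}c$, so their total length is below $10^{-4}c$.

Let $b=|x_k|$ and $p$ be the reach and mark of the side containing $x_k$. Let $a$ and $p'$ be those of the other side. Define the decreasing function
$$\psi(q)=1.999-\frac{5q^2}{9-5q},\qquad 0\le q\le1,$$
for which $\psi(1)=0.749$ and $\psi(0.8)=1.359$. We maintain three properties.

- **(P1)** On each side, $F$ lies between $-c$ and $2.1$ times the reach. If the mark $p$ of that side is positive, then
$$\int_0^p\frac{dr}{W-F^\circ(r)}\le\frac{p}{W-5p/3}\qquad\text{for all }W\ge3p. \tag{17}$$
- **(P2)** We have $\max\{a,b\}\ge c$ and $b\ge0.749a$, and $F$ is a nonnegative constant near $r=b$.
- **(P3)** Either $b\ge1.69a$, or else $a>0$, $b\ge\psi(p'/a)\,a$, and $\psi(p/b)\,\psi(p'/a)\ge1.01$.

Note that (P2) implies $b\ge0.749c$. To start, suppose by symmetry that $u_0\ge0$. Take $F=F^\circ=c$ on $[0,u_0+c]$, with $p=b=u_0+c$ and $a=p'=0$. The properties hold at $k=1$. For $k\ge1$, write $u_k=-w\operatorname{sgn}(x_k)$.

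*Step 1): If $w\le3b$, the state is driven outward.*

Use Lemma 2, reflected if necessary, to raise $F(b)$ to $\lambda b$ on a layer where $F$ was constant. For $r>b$, set
$$F(r)=F^\circ(r)=\min\{\lambda r,\ 14b/3\}.$$
The state reaches $1.4b$ within time $0.3\ln5$ and then moves with speed at least $5b/3$. The new reach $b'$ therefore satisfies
$$\beta:=b'/b\ge1.4+\tfrac53(1-0.3\ln5)>2.26.$$
Make $b'$ the new mark. Since $14b/3<2.1b'$, the pointwise bounds hold. So do (P2) and the first alternative of (P3).

To verify (17), put $T(W)=\int_0^{b'}dr/(W-F^\circ)$. By the old (17), the part over $[0,b]$ is at most $b/(W-5b/3)$ when $W\ge3b$. Hence
$$T(3b')\le\frac1{3\beta-5/3}+0.3\ln\frac{3\beta-10/3}{3\beta-14/3}+\frac{\beta-1.4}{3\beta-14/3}.$$
Each term decreases in $\beta$. Evaluating at $\beta=2.26$ gives
$$T(3b')<0.1956+0.1468+0.4070<3/4.$$
By the Cauchy–Schwarz inequality, the derivative of $b'/T(W)$ is at least one. Thus $b'/T(W)\ge W-5b'/3$ for $W\ge3b'$, which is (17).

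*Step 2): If $w>3b$, the state passes the opposite endpoint.*

On the other side, continue $F$ linearly to zero over a layer and then by zero. Continue its template by zero, and keep both marks.

The speed is at least $0.9b$ throughout the period, by (P1) and $b\ge0.749c$. The time spent in layers is therefore less than $1/3000$. With $q=p/b$, the time spent on the starting side outside the layers is at most
$$\tau=\frac{b-p}{3b}+\frac{p}{3b-5p/3}=\frac13\Big(1+\frac{5q^2}{9-5q}\Big)\le\frac34.$$
On the other side, the speed outside the layers is at least $3b$. The state thus ends on that side, at a distance
$$a'\ge3b\,(1-\tau-1/3000)=\psi(p/b)\,b \tag{18}$$
from the origin.

Under the first alternative of (P3), $a'\ge0.749\cdot1.69a\ge1.25a$. Then $p'/a'\le0.8$, and
$$\psi(p'/a')\,\psi(p/b)\ge1.359\cdot0.749>1.01.$$
Under the second alternative, $a'\ge1.01a$, and this product is at least $1.01$ by monotonicity of $\psi$. Together with (18), either case gives the second alternative of (P3) for the new model.

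Also $a'\ge0.749c$ and $a'\ge1.01a$, so the state ends beyond the new layer. Properties (P1) and (P2) follow.

*Step 3): The models define a single drift.*

Lemma 2 changes the $k$-step model only on $I_k\setminus I_{k-1}$. Hence $f$ is final on $I_k$ once the next model has been built. Each step multiplies one reach by at least $1.01$, or raises it from zero to at least $0.749c$. A side extended infinitely often is therefore covered completely. On a side extended finitely often, continue $f$ by a constant.

The resulting function belongs to $\mathcal F$ and produces all the constructed samples. After $k$ steps, one side has been extended at least $k/2$ times. By (P2),
$$|x_k|\ge0.749^2\,c\,(1.01)^{k/2-1}\ge\tfrac c2(1.01)^{k/2}.\qquad∎$$

*Remark 3:* For $2\le\lambda\le2.8$, feedback can keep the state within a fixed multiple of $|x_0|+c$. By Theorem 1, it cannot guarantee that any sample is smaller than $x_0$ in modulus within a prescribed time. The constant obtained in Theorem 2 is very large, and no claim about practical transient performance is made. ∎

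## IV. Examples

Both examples use explicit solutions of (1) with $\omega=0$.

### A. Example 1

Let $\lambda=1.8$, $K=1.9$, and $f(x)=-\lambda|x|$. Under (5), a positive sample is multiplied by
$$-\frac K\lambda\Big(\frac{Ke^\lambda}{K+\lambda}-1\Big)\approx-2.22.$$
There is no contraction over one period. If the drift could switch between $-\lambda|x|$ and $\lambda|x|$ at each sample, the state would diverge. With $f$ fixed, each negative sample is multiplied by $K/\lambda-(K/\lambda-1)e^\lambda\approx0.72$. The drift that accelerates the leftward crossing slows the return, as Lemma 1 predicts.

### B. Example 2

Let $\lambda=2.8$, in the scaling (6). No proportional law keeps every plant bounded: $K>2$ fails for $f=0$, and $K\le2$ fails for $f(x)=\lambda(|x|+1)$.

Under the learning law with $f=0$ and $x_0=-1$, the state moves to $4.6$ and stays there. With $f(x)=\lambda(|x|+1)$ and $x_0=0$, the first record ends at $x_3\approx4446$ and gives $\hat f_1\approx5356$ and $W_1\approx9675$. The first three nonzero controls are about $78\%$, $87\%$, and $91\%$ of the saturation level. This rise in gain is the mechanism behind (16).

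## V. Conclusion

The critical value for uniform stabilization of the Xue–Guo class by sampled-data feedback is $Lh=2$. The improvement over $\ln4$ comes from comparing travel times across the same interval. Running this comparison online keeps the state bounded up to $Lh=2.8$, while no law can do so from $Lh=10/3$ onward. Altogether,
$$\lambda_U=2<2.8\le\lambda_B\le10/3.$$
The exact value of $\lambda_B$ remains open, and vector-valued plants are not treated here.
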